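# A short proof that weakly reducible minimal genus Heegaard splittings yield essential surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moriah and Sedgwick, extending a theorem of Casson and Gordon to manifolds with boundary, proved that a 3-manifold with an irreducible, weakly reducible Heegaard splitting of minimal genus contains a closed essential surface of positive genus. We deduce this from one elementary induction in the style of Fox's re-embedding theorem. The proof needs no maximal disc systems, thin position, sweepouts, amalgamation, disc version of Haken's lemma, or classification of Heegaard splittings.

## 1. Introduction

### Conventions

Manifolds are PL, compact and orientable, and $M$ is a connected 3-manifold.

As in [Mo], a *compression body* is obtained from $S\times[0,1]$, with $S$ closed and connected, by attaching 2- and 3-handles away from $\partial_+=S\times\{0\}$, so that no other boundary component is a sphere. Products and handlebodies are allowed. A *Heegaard splitting* $M=V\cup_\Sigma W$ is a decomposition into compression bodies with $\partial_+V=\partial_+W=\Sigma$. In particular, $\partial M$ contains no sphere.

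The splitting has *minimal genus* if no splitting of $M$ has smaller genus. It is *weakly reducible* if $\Sigma$ has disjoint compressing discs $D\subset V$ and $E\subset W$. It is *reducible* if $\Sigma$ has compressing discs in $V$ and $W$ with the same boundary.

Surfaces in $M$ are closed, orientable and embedded in the interior. They may be disconnected or empty. A *collar* is a product region between a connected surface and a component of $\partial M$. A connected surface is *essential* if it is incompressible and cuts off neither a ball nor a collar. Spheres count as incompressible.

### The result

**Theorem.** *Let $M=V\cup_\Sigma W$ be a Heegaard splitting of minimal genus, with disjoint compressing discs $D\subset V$ and $E\subset W$. Compress $\Sigma$ along $D$ and $E$, and then continue compressing in $M$, in any way, until no compression is possible. Then some component of the resulting surface is essential.*

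**Corollary** (Moriah [Mo, Theorem 3.1]; Sedgwick [Se, Theorem 1.1]). *Suppose $M$ has a weakly reducible Heegaard splitting of minimal genus, and either $M$ or the splitting is irreducible. Then $M$ contains a closed essential surface of positive genus.*

Irreducibility of the splitting is assumed in the abstract of [Mo] and in the first line of the proof of its Theorem 3.1, but is omitted from the displayed statement. Such a hypothesis is needed for the conclusion "positive genus". The standard genus two splitting of $\mathbb{RP}^3\#\mathbb{RP}^3$ is minimal and weakly reducible, but the fundamental group is virtually cyclic, so there is no incompressible surface of positive genus. The Theorem itself needs no irreducibility hypothesis.

### Previous proofs

Casson and Gordon [CG, Theorem 3.1] treated closed manifolds. They compress $\Sigma$ along an extremal system of disjoint discs on its two sides. They prove the result incompressible using their disc version of Haken's lemma, which makes a boundary-reducing disc meet a Heegaard surface in a single circle.

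Lustig and Moriah [LM] (corrected in [Mo]), Kobayashi [Ko, Proposition 4.2] and Sedgwick [Se, §6] adapted this argument to manifolds with boundary. There one must also exclude boundary-parallel surfaces. Moriah [Mo] quotes the Casson–Gordon argument for incompressibility. He then uses induced splittings, the classification of splittings of $(\text{surface})\times I$ [ST1], and the genus formula for amalgamation.

A second route uses thin position [ST2]. Hayashi and Shimokawa [HS] and Taylor [Ta] obtain in this way structure theorems that also cover non-minimal splittings, which we do not treat. Taylor replaces the disc version of Haken's lemma by a sweepout argument.

Both routes pass to an extremal decomposition of $M$, and both must control how a compressing disc meets a Heegaard surface of one of the pieces.

### What is new

Our proof eliminates both of these steps. The surface obtained from the two given discs cuts $M$ into pieces of smaller Heegaard genus. If further compression yields nothing essential, then $M$ can be rebuilt *abstractly* from one of these pieces by attaching 2- and 3-handles. This cannot raise the genus, which contradicts minimality.

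The argument treats closed and bounded manifolds together. It also shows that every maximal sequence of compressions finds an essential surface.

The idea of rebuilding comes from Fox's re-embedding theorem [Fo]. Scharlemann and Thompson [ST3, Theorem 7] extended that theorem: a connected 3-submanifold of a closed irreducible non-Haken manifold $N$ is homeomorphic to a complement of handlebodies in $N$ or in $S^3$. Induction on compressions and observation (2) below come from that work. Our Lemma follows all the pieces at once, allows boundary, and guarantees that one piece gives back $M$ itself. Nakamura [Na] used Heegaard theory, including the disc version of Haken's lemma, to prove re-embedding theorems. We argue in the opposite direction, and do not quote any re-embedding theorem. To my knowledge this proof of the Corollary is new.

### Facts used

The proof of the Theorem uses two standard facts. Both are recorded in [Ta, Lemma 3.1].

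**(A)** Cutting a compression body along a compressing disc for $\partial_+$ gives one or two compression bodies. Their positive boundaries are the components of the compressed surface.

**(B)** A closed connected incompressible surface in a ball, or in $T\times[0,1]$ with $T$ closed, connected and of positive genus, either bounds a ball there or is parallel there to $T\times\{0\}$. (This follows from Alexander's theorem and [Wa, §3].)

Haken's lemma for spheres is used only in the last paragraph of §3, to pass from "the splitting is irreducible" to "$M$ is irreducible".

## 2. Filling

Say that $X$ *fills to* $Y$, and write $X\to Y$, if attaching a finite, possibly empty, sequence of 2- and 3-handles to $X$ gives a manifold homeomorphic to $Y$. The handles are attached abstractly: if $X\subset M$, they need not lie in $M$. The relation is transitive. We need three observations.

**(1)** *A ball fills to $S^3$, and so does $T\times[0,1]$ for any closed connected surface $T$.*

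For the ball, attach a 3-handle. For the product, use the standard Heegaard splitting of $S^3$ with the genus of $T$.

**(2)** *If $X$ is obtained from $X'$ by attaching a 1-handle with both feet on the same boundary component, then $X\to X'$.*

Some simple closed curve on $\partial X$ runs exactly once over the 1-handle. A 2-handle attached along it cancels the 1-handle.

**(3)** *If $X_1\to Z$ and $X_2\to S^3$, then any boundary connected sum $X_1\natural X_2$ fills to $Z$.*

Attaching a 2-handle along the boundary of the summing disc gives $X_1\#X_2$. The summing sphere is the union of that disc and the core of the handle. Filling the two summands then gives $Z\#S^3\cong Z$.

Now let $F\subset M$ be a surface. Its *pieces* are the components of $M$ cut along $F$. Its *dual graph* has a vertex for each piece and an edge for each component of $F$. Consider two moves:

- **Compression:** compress $F$ along a disc $\Delta$ such that $\Delta\cap F=\partial\Delta$ is an essential curve in $F$.
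- **Deletion:** delete a component that cuts off a ball or collar containing no other component of $F$.

**Lemma.** *Suppose a finite sequence of moves reduces $F$ to the empty surface. Then the dual graph of $F$ is a tree. Moreover, one piece can be labelled $M$, and all the others $S^3$, so that every piece fills to its label.*

*Proof.* Induct on the number of moves. If $F$ is empty, its only piece is $M$. Otherwise let $F'$ be the result of the first move, and label its pieces by induction. Pieces common to $F$ and $F'$ keep their labels.

*Suppose the move is a deletion.* Let $B$ be the ball or collar, and let $X$ be the adjacent piece of $F$. Then $X\cup B$ is a piece of $F'$, and the dual graph of $F$ is that of $F'$ with a leaf added. Adding $B$ to $X$ either attaches a 3-handle or leaves the homeomorphism type unchanged, so $X\to X\cup B$. Give $X$ the label of $X\cup B$. By (1), we may label $B$ with $S^3$.

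*Suppose the move is a compression.* Then $F$ is recovered from $F'$ by tubing. That is, some piece $Y'$ of $F'$ contains a cylinder $H=\Delta\times[-1,1]$ meeting $F'$ exactly in its ends, and $F$ is obtained by replacing these ends with $\partial\Delta\times[-1,1]$.

Let $S_\pm$ be the component of $F'$ containing $\Delta\times\{\pm1\}$, and let $X_\pm$ be the piece of $F'$ across $S_\pm$ from $Y'$. Since the dual graph of $F'$ is a tree, $X_\pm\ne Y'$, and $X_-=X_+$ if and only if $S_-=S_+$. Passing from $F'$ to $F$ replaces $Y'$, $X_-$ and $X_+$ by the two pieces
$$Y=\overline{Y'\setminus H},\qquad X=X_-\cup H\cup X_+ .$$
The dual graph is either unchanged or has two adjacent edges folded together, so it remains a tree.

The cylinder $H$ is a 2-handle attached to $Y$, so $Y\to Y'$. Give $Y$ the label of $Y'$. For $X$ there are two cases.

- If $S_-=S_+$, then $X\to X_+$ by (2). Give $X$ the label of $X_+$.
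- If $S_-\ne S_+$, then $X=X_-\natural X_+$. One of the two summands is labelled $S^3$. By (3), $X$ fills to the label of the other. Give $X$ that label. ∎

## 3. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Let $g$ be the genus of $\Sigma$. Choose disjoint regular neighbourhoods $N(D)\subset V$ and $N(E)\subset W$. The surface $F$ obtained by compressing $\Sigma$ along $D$ and $E$ divides $M$ into
$$\overline{V\setminus N(D)}\cup N(E)\qquad\text{and}\qquad \overline{W\setminus N(E)}\cup N(D).$$
By (A), the components of $\overline{V\setminus N(D)}$ and $\overline{W\setminus N(E)}$ are compression bodies. Each has genus less than $g$, because $\partial D$ and $\partial E$ are essential in $\Sigma$. Each piece of $F$ is one of these compression bodies with at most one 2-handle attached. Hence:

$(*)$ *For each piece $X$ of $F$ there is a closed connected surface $S$ of genus less than $g$ with $S\times[0,1]\to X$.*

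Compress $F$ as long as possible, and call the result $G$. The process stops because each compression lowers the sum of the squares of the genera of the components. Every component of $G$ is incompressible in $M$, since by the usual innermost circle argument a compressing disc for one component would give a compressing disc for $G$.

Suppose no component of $G$ is essential, so that each cuts off a ball or a collar. Among these balls and collars, choose one, $B$, that is minimal under inclusion. It contains no other component of $G$, because by (B) such a component would cut off a smaller ball or collar. We may therefore delete the component that cuts off $B$. Repeating this reduces $G$, and hence $F$, to the empty surface.

By the Lemma, some piece $X$ of $F$ fills to $M$. By $(*)$,
$$S\times[0,1]\to X\to M$$
for a closed connected surface $S$ of genus less than $g$. Each handle in this filling is attached on one side or the other of $S\times\{\tfrac12\}$, and $\partial M$ contains no sphere. So both sides are compression bodies, and $M$ has a Heegaard splitting of genus less than $g$. This contradicts minimality. ∎

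*Proof of the Corollary.* The Theorem gives an essential surface. If $M$ is irreducible, this surface is not a sphere, so it has positive genus. Haken's lemma ([Ha]; see [CG, Lemma 1.1] for manifolds with boundary) says that every Heegaard splitting of a reducible manifold is reducible. So if the splitting is irreducible, then $M$ is irreducible, and the same conclusion holds. ∎

## References

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.

[Fo] R. H. Fox, *On the imbedding of polyhedra in 3-space*, Ann. of Math. 49 (1948), 462–470.

[Ha] W. Haken, *Some results on surfaces in 3-manifolds*, in Studies in Modern Topology, Math. Assoc. Amer., 1968, 39–98.

[HS] C. Hayashi and K. Shimokawa, *Thin position of a pair (3-manifold, 1-submanifold)*, Pacific J. Math. 197 (2001), 301–324.

[Ko] T. Kobayashi, *Heegaard splittings of exteriors of two bridge knots*, Geom. Topol. 5 (2001), 609–650.

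[LM] M. Lustig and Y. Moriah, *Closed incompressible surfaces in complements of wide knots and links*, Topology Appl. 92 (1999), 1–13.

[Mo] Y. Moriah, *On boundary primitive manifolds and a theorem of Casson–Gordon*, arXiv:math/0201115.

[Na] K. Nakamura, *Fox reimbedding and Bing submanifolds*, arXiv:1202.4062.

[Se] E. Sedgwick, *Genus two 3-manifolds are built from handle number one pieces*, Algebr. Geom. Topol. 1 (2001), 763–790.

[ST1] M. Scharlemann and A. Thompson, *Heegaard splittings of (surface) × I are standard*, Math. Ann. 295 (1993), 549–564.

[ST2] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994), 231–238.

[ST3] M. Scharlemann and A. Thompson, *Surfaces, submanifolds, and aligned Fox reimbedding in non-Haken 3-manifolds*, Proc. Amer. Math. Soc. 133 (2005), 1573–1580; arXiv:math/0308011.

[Ta] S. A. Taylor, *Strong Haken via thin position*, arXiv:2402.14077.

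[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
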